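\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[On the convergence of relaxed projection methods\dots]{On the convergence of relaxed projection methods to least squares solutions: the exact condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_k$ be closed convex subsets of a real Hilbert space $H$, $\dim H\geq3$, possibly without a common point.
We characterise all the choices of order, weights and relaxation parameters for which iterated projections
converge weakly to a least squares solution for every family of sets that has one.
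For the cyclic method $x_{m+1}=P_{A_k}^{\beta_m}\dots P_{A_1}^{\beta_m}x_m$ with $k\geq3$ the condition is
$\sum\beta_m=\infty$ and $\sum\beta_m^3<\infty$.
This settles the version of De Pierro's conjecture with diminishing parameters.
The same condition is exact for the incremental gradient method, while for independent random choices of the sets
the cubes have to be replaced by squares.
If $\beta_m\to0$ and $\sum\beta_m^3=\infty$, then every continuum in a Euclidean space occurs as the set of cluster points
for suitable compact sets.
\end{abstract}

\maketitle

Projection methods are often applied to constraints which cannot all be satisfied.
Let $A_1,\dots,A_k$ be non-empty, closed and convex subsets of a real Hilbert space $H$.
We write $P_A$ for the projection onto $A$, and $P_A^\alpha=\alpha P_A+(1-\alpha)I$ for the $\alpha$-relaxed projection, $\alpha\in[0,1]$.
The usual substitute for a common point of the sets is a \emph{least squares solution}, that is, a minimiser of
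$$\Phi(x)=\frac1{2k}\sum_{i=1}^k\dist(x,A_i)^2.$$
It can be found by averaging all the projections in every step (\cite{Combettes}).
The cyclic method, which uses one set at a time, behaves differently.
If one of the sets is bounded then it converges weakly to a cycle (\cite{GPR}),
and for $k\geq3$ these cycles have no variational characterisation (\cite{BCC1}).

The classical remedy is to let the relaxation parameter tend to zero.
Censor, Eggermont and Gordon (\cite{CEG}) showed that for linear equations this leads to a least squares solution,
and De Pierro (\cite{DePierro}) conjectured that under-relaxation works for general convex sets; see the survey \cite{CZ}.
There are two ways of passing to the limit.
In the first one we iterate $P_{A_k}^\alpha\dots P_{A_1}^\alpha$ and afterwards let $\alpha\to0$.
This succeeds under additional assumptions (\cite{BE}, \cite{BCC2}), but not in general.
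Komisarski and Paszkiewicz (\cite{KP}) proved that the set of those $\alpha$ for which the composition has a fixed point
can be any $F_\sigma$ set containing $0$.
Cominetti, Roshchina and Williamson (\cite{CRW}) found three compact sets in $\R^3$ whose cycles have no limit as $\alpha\to0$.

The second way is the one available in computations. The parameter changes during the iteration:
\begin{equation}\label{cyclic}
x_{m+1}=P_{A_k}^{\beta_m}P_{A_{k-1}}^{\beta_m}\dots P_{A_1}^{\beta_m}x_m.
\end{equation}
Do the conditions $\beta_m\to0$ and $\sum\beta_m=\infty$ force convergence to a least squares solution, when one exists?
The standard convergence theorems for incremental methods assume in addition that $\sum\beta_m^2<\infty$ (\cite{NB}, \cite{Bertsekas}).
We show that an additional assumption is needed, and we find the weakest one.

\begin{theorem}\label{thmcyclic}
Let $\dim H\geq3$, $k\geq3$ and $\beta_m\in[0,1]$. The following conditions are equivalent:
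\begin{enumerate}
\item For all non-empty, closed and convex sets $A_1,\dots,A_k\subset H$ having a least squares solution,
every sequence \eqref{cyclic} converges weakly to a least squares solution.
\item $\sum\beta_m=\infty$ and $\sum\beta_m^3<\infty$.
\end{enumerate}
\end{theorem}

For $\beta_m=(m+1)^{-p}$ this means $\frac13<p\leq1$.
We obtain Theorem \ref{thmcyclic} from a criterion which covers every order of the sets and every choice of the parameters.
It also covers steps that use several sets at once, as in the block-iterative methods of \cite{AC}.

\begin{definition}
A \emph{schedule} is a system of numbers $\mu_{n,i}\geq0$, where $n\geq0$ and $i=1,\dots,k$, such that $\alpha_n:=\sum_i\mu_{n,i}\leq1$.
Its \emph{orbits} are the sequences
$$x_{n+1}=(1-\alpha_n)x_n+\sum_{i=1}^k\mu_{n,i}P_{A_i}x_n.$$
Its \emph{imbalance} is the sequence $w_n\in\R^k$ given by
$$w_0=0,\qquad w_{n+1,i}=(1-\alpha_n)w_{n,i}+\mu_{n,i}-\frac{\alpha_n}k.$$
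The schedule is \emph{sequential} if for every $n$ there is an index $i_n$ with $\mu_{n,i_n}=\alpha_n$, so that $x_{n+1}=P_{A_{i_n}}^{\alpha_n}x_n$.
A sequential schedule is \emph{sweeping} if $(i_n)$ is a concatenation of permutations of $1,\dots,k$ (the sweeps)
and $(\alpha_n)$ is either constant on each sweep or non-increasing.
\end{definition}

The imbalance does not depend on the sets. It is the error of the method in the simplest inconsistent problem,
in which the sets are the vertices of the standard simplex and the orbit starts at its centre.
In particular $\sum_iw_{n,i}=0$ and $|w_{n,i}-w_{n,l}|\leq1$. Consider two conditions:
\begin{itemize}
\item[(A)] $\sum_n\alpha_n=\infty$ and $w_n\to0$;
\item[(B)] $\sum_n\mu_{n,j}(w_{n,i}-w_{n,l})^2<\infty$ for all pairwise distinct $i,j,l$.
\end{itemize}

\begin{theorem}\label{thmmain}
Let $\dim H\geq3$ and $k\geq2$. For every schedule the following conditions are equivalent:
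\begin{enumerate}
\item For all non-empty, closed and convex sets $A_1,\dots,A_k\subset H$ having a least squares solution,
every orbit converges weakly to a least squares solution.
\item The same holds for all non-empty, compact and convex subsets of $\R^3$.
\item The schedule satisfies \textup{(A)} and \textup{(B)}.
\end{enumerate}
\end{theorem}

For $k=2$ condition (B) is void. If $\dim H\leq2$ then (3) is still sufficient for (1), but we do not claim that it is necessary.
We give two further applications. The first shows that for random order the condition of Robbins and Monro (\cite{RM}) is exact.

\begin{corollary}\label{corrandom}
Let $k\geq3$, let $\alpha_n\in[0,1]$ be fixed and let $i_0,i_1,\dots$ be independent and uniformly distributed on $\{1,\dots,k\}$.
If $\sum\alpha_n=\infty$ and $\sum\alpha_n^2<\infty$, then the resulting sequential schedule almost surely has property \textup{(1)}
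of Theorem \ref{thmmain}; thus the exceptional event does not depend on the sets.
Otherwise there are non-random compact convex sets in $\R^3$ and a starting point whose orbit almost surely
fails to converge to a least squares solution.
\end{corollary}

\begin{corollary}\label{corgradient}
Let $\dim H\geq3$, $k\geq3$ and let a sweeping schedule be given. The sequences
$x_{n+1}=x_n-\alpha_n\nabla f_{i_n}(x_n)$ converge weakly to a minimiser of $f_1+\dots+f_k$, for all convex functions $f_i:H\to\R$
with $1$-Lipschitz gradients whose sum has a minimiser, if and only if $\sum\alpha_n=\infty$ and $\sum\alpha_n^3<\infty$.
\end{corollary}

Several ideas used below come from earlier work.
Conditions like (A) are known to be necessary and sufficient in stochastic approximation problems with a single attracting solution (\cite{WCK}).
Third powers of the step size appear in the upper estimates for shuffled gradient methods (\cite{MKR}, \cite{LMQ}).
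The comparison with an auxiliary sequence driven by the gradients at a solution is taken from \cite{MKR},
and the sufficiency in Theorem \ref{thmcyclic} and Corollary \ref{corgradient} follows easily from that idea.
The shape of our counterexample, a perturbed parabolic cylinder and two parallel segments, is modelled on \cite{KP}.
Letting the preferred solution depend on the scale is the mechanism of \cite{CRW}.
To our knowledge the necessity of $\sum\beta_m^3<\infty$ is new, and so are both directions of the criterion for arbitrary schedules.

The theorems follow from three propositions.

\begin{proposition}\label{propsuff}
Let a schedule satisfy \textup{(A)} and \textup{(B)}, and let $A_1,\dots,A_k$ be non-empty, closed and convex subsets of any Hilbert space.
If least squares solutions exist, then every orbit converges weakly to one of them. Otherwise every orbit is unbounded.
\end{proposition}

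\begin{proposition}\label{propnec}
Let a schedule satisfy \textup{(A)} but not \textup{(B)}, and let $K\subset\R^d$ be non-empty, compact and connected.
There are non-empty, compact and convex sets $A_1,\dots,A_k\subset\R^2\times\R^d$ and a point $p\in\R^2$
such that the set of cluster points of every orbit is $\{p\}\times K$.
\end{proposition}

\begin{proposition}\label{propseq}
Consider a schedule with $\sum\alpha_n=\infty$.
\begin{enumerate}
\item[(a)] If $\sum\alpha_n\|w_n\|^2<\infty$, then \textup{(A)} and \textup{(B)} hold.
\item[(b)] If the schedule is sequential, $k\geq3$, and \textup{(A)} and \textup{(B)} hold, then $\sum\alpha_n\|w_n\|^2<\infty$ and $\sum\alpha_n^3<\infty$.
\item[(c)] If the schedule is sweeping and $\alpha_n\to0$, then \textup{(A)} holds. If moreover $\sum\alpha_n^3<\infty$, then \textup{(B)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}]
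Proposition \ref{propsuff} shows that (3) implies (1). Embedding $\R^3$ isometrically in $H$ we see that (1) implies (2). Assume (2).

Let $A_1\subset\R^2$ be the segment from $(0,0)$ to $(2,1)$, and let each of the other sets be the segment from $(0,0)$ to $(2,-1)$.
The only least squares solution is the origin. The orbit of $(2,0)$ stays in the triangle spanned by the two segments.
On this triangle each projection multiplies the first coordinate by at least $\frac35$.
So the first coordinate of $x_n$ is at least $2\prod_{m<n}(1-\frac25\alpha_m)$, and therefore $\sum\alpha_n=\infty$.

Next, for $i\neq l$ take $A_i=\{1\}$ and $A_l=\{-1\}$ in $\R$, and let the other sets be $\{0\}$.
The least squares solution is $0$, and the orbit of $0$ is $w_{n,i}-w_{n,l}$.
Hence all these differences tend to $0$, and (A) holds.
Finally, (B) follows from Proposition \ref{propnec} with $K=[-1,1]$.
\end{proof}

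\begin{proof}[Proof of Theorem \ref{thmcyclic}]
The sequence \eqref{cyclic} consists of every $k$-th term of an orbit of a sweeping schedule.
Thus (2) implies (1) by Propositions \ref{propseq}(c) and \ref{propsuff}.

Assume (1). The two segments from the previous proof give $\sum\beta_m=\infty$.
For $A_1=\{-1\}$, $A_k=\{1\}$ and the other sets equal to $\{0\}$ we have
$$x_{m+1}-(1-\beta_m)^kx_m=\beta_m\bigl(1-(1-\beta_m)^{k-1}\bigr)\geq\beta_m^2,$$
so $\beta_m\to0$. By Proposition \ref{propseq}(c), condition (A) holds.
If $\sum\beta_m^3=\infty$, then (B) fails by Proposition \ref{propseq}(b),
and Proposition \ref{propnec} gives a bounded orbit in $\R^3$ with more than one cluster point.
Its steps tend to $0$, so the sequence of its $k$-th terms has the same cluster points. This contradicts (1).
\end{proof}

We fix some notation for the proofs. For $w\in\R^k$ and a system $c=(c_1,\dots,c_k)$ of numbers or vectors we write
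$w\cdot c=\sum_iw_ic_i$ and $\bar c=\frac1k\sum_ic_i$. By the definition of the imbalance,
\begin{equation}\label{basic}
\sum_{i=1}^k\mu_{n,i}c_i-\alpha_n\bar c=\bigl(w_{n+1}-(1-\alpha_n)w_n\bigr)\cdot c.
\end{equation}
Let $e_1,\dots,e_k$ be the standard basis of $\R^k$ and let $v_j=e_j-\frac1k(1,\dots,1)$. For every $j$ we can write
\begin{equation}\label{split}
w_n=s_{n,j}v_j+r_{n,j},\qquad s_{n,j}=\frac k{k-1}w_{n,j}.
\end{equation}
The $j$-th coordinate of $r_{n,j}$ is zero. Its other coordinates are the deviations of the numbers $w_{n,i}$, $i\neq j$, from their mean.
Hence (B) is equivalent to
\begin{equation}\label{Bprime}
\sum_n\sum_{j=1}^k\mu_{n,j}\|r_{n,j}\|^2<\infty.
\end{equation}
We also use two elementary properties of the recursion $\delta_{n+1}=(1-\alpha_n)\delta_n+\alpha_n\xi_n$.
If $\sum\alpha_n=\infty$ and $\xi_n\to0$, then $\delta_n\to0$. Moreover, summing the inequalities
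$\|\delta_{n+1}\|^2\leq(1-\alpha_n)\|\delta_n\|^2+\alpha_n\|\xi_n\|^2$ gives
\begin{equation}\label{average}
\sum_{N\leq n<M}\alpha_n\|\delta_n\|^2\leq\|\delta_N\|^2+\sum_{N\leq n<M}\alpha_n\|\xi_n\|^2.
\end{equation}

\section{Proof of Proposition \ref{propsuff}}

The function $\frac12\dist(\cdot,A)^2$ is convex and has the $1$-Lipschitz gradient $I-P_A$.
So the following lemma applies to the orbits of a schedule. For this and the other standard facts used here see \cite{BC}.

\begin{lemma}\label{lembounded}
Let $f_1,\dots,f_k:H\to\R$ be convex functions with $1$-Lipschitz gradients $F_1,\dots,F_k$, and let $\Phi=\frac1k\sum_if_i$.
Assume \textup{(A)}. If a sequence $x_{n+1}=x_n-\sum_i\mu_{n,i}F_i(x_n)$ is bounded, then all its weak cluster points minimise $\Phi$.
\end{lemma}

\begin{proof}
Put $F=(F_1,\dots,F_k)$ and $y_n=x_n+w_n\cdot F(x_n)$. The vectors $F_i(x_n)$ are bounded,
so $y_n-x_n\to0$ and $\|x_{n+1}-x_n\|=O(\alpha_n)$. By \eqref{basic},
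$$y_{n+1}=y_n-\alpha_n\nabla\Phi(x_n)-\alpha_nw_n\cdot F(x_n)+w_{n+1}\cdot\bigl(F(x_{n+1})-F(x_n)\bigr).$$
Hence $y_{n+1}=y_n-\alpha_n(\nabla\Phi(y_n)+\xi_n)$ with $\xi_n\to0$. Since $\nabla\Phi$ is $1$-Lipschitz and $\alpha_n\leq1$,
\begin{align*}
\Phi(y_{n+1})&\leq\Phi(y_n)-\alpha_n\langle\nabla\Phi(y_n),\nabla\Phi(y_n)+\xi_n\rangle+\tfrac12\alpha_n\|\nabla\Phi(y_n)+\xi_n\|^2\\
&=\Phi(y_n)-\tfrac12\alpha_n\|\nabla\Phi(y_n)\|^2+\tfrac12\alpha_n\|\xi_n\|^2.
\end{align*}
Fix $y\in H$, $\epsilon>0$ and $R>\sup_n\|y_n-y\|$, and let $n$ be large.
If $\Phi(y_n)\geq\Phi(y)+\epsilon$, then convexity gives $\|\nabla\Phi(y_n)\|\geq\epsilon/R$,
so $\Phi(y_{n+1})\leq\Phi(y_n)-\alpha_n\epsilon^2/(4R^2)$. Otherwise $\Phi(y_{n+1})\leq\Phi(y)+2\epsilon$.
As $\sum\alpha_n=\infty$, the second case occurs for some large $n$, and from then on $\Phi(y_n)\leq\Phi(y)+2\epsilon$.
Thus $\limsup\Phi(y_n)\leq\inf\Phi$. The sequences $(x_n)$ and $(y_n)$ have the same weak cluster points,
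and $\Phi$ is weakly lower semicontinuous. This proves the lemma.
\end{proof}

In particular, if some orbit is bounded, then a least squares solution exists. This is the last assertion of Proposition \ref{propsuff}.
To prove the first one we use Opial's lemma: a sequence converges weakly to a point of a non-empty set $S$
if its distance to each point of $S$ converges and all its weak cluster points lie in $S$.
By Lemma \ref{lembounded} it is therefore enough to prove the following.

\begin{lemma}\label{lemfejer}
Assume \textup{(A)} and \textup{(B)}. For every orbit $(x_n)$ and every least squares solution $z$ the sequence $\|x_n-z\|$ converges.
\end{lemma}

\begin{proof}
Write $P_j=P_{A_j}$ and $b_j=z-P_jz$, and let $L$ be the linear span of $b_1,\dots,b_k$. We have $\bar b=\nabla\Phi(z)=0$.
Put $z_n=z-w_n\cdot b$. Then $z_n\to z$, and \eqref{basic} gives
\begin{equation}\label{reference}
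z_{n+1}=(1-\alpha_n)z_n+\sum_j\mu_{n,j}P_jz.
\end{equation}
We will show that the norm of $u_n=x_n-z_n$ converges. Throughout, $n$ is large and the constants do not depend on $n$.

Since $v_j\cdot b=b_j$, formula \eqref{split} gives $z_n=\zeta_{n,j}+\rho_{n,j}$, where
$$\zeta_{n,j}=z-s_{n,j}b_j=P_jz+(1-s_{n,j})b_j,\qquad\rho_{n,j}=-r_{n,j}\cdot b\in L.$$
The vector $b_j$ is normal to $A_j$ at $P_jz$, and $s_{n,j}<1$. Hence $P_j\zeta_{n,j}=P_jz$.
Put $g_{n,j}=(I-P_j)x_n-(I-P_j)\zeta_{n,j}$. Then
\begin{equation}\label{difference}
P_jx_n-P_jz=u_n+\rho_{n,j}-g_{n,j},
\end{equation}
and the firm nonexpansiveness of $P_j$ gives
\begin{equation}\label{firm}
\|P_jx_n-P_jz\|^2\leq\|u_n+\rho_{n,j}\|^2-\|g_{n,j}\|^2.
\end{equation}
Let $a_n$ be the orthogonal projection of $u_n$ onto $L$, and let
$$G_n=\sum_j\mu_{n,j}\|g_{n,j}\|^2,\qquad R_n=\sum_j\mu_{n,j}\|\rho_{n,j}\|^2.$$
By \eqref{Bprime}, $\sum R_n<\infty$. By \eqref{reference}, $u_{n+1}=(1-\alpha_n)u_n+\sum_j\mu_{n,j}(P_jx_n-P_jz)$.
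Using the convexity of $\|\cdot\|^2$, then \eqref{firm}, and then the Cauchy--Schwarz inequality for the terms
$\langle u_n,\rho_{n,j}\rangle=\langle a_n,\rho_{n,j}\rangle$, we get
\begin{equation}\label{first}
\|u_{n+1}\|^2\leq\|u_n\|^2-G_n+R_n+2\|a_n\|\sqrt{\alpha_nR_n}.
\end{equation}

The last term is not summable a priori. We absorb it with the help of the functions
$$h_j(a)=\bigl(\max\{\langle a,b_j\rangle,0\}\bigr)^2,\qquad a\in L.$$
If $0\neq a\in L$, then the numbers $\langle a,b_j\rangle$ are not all zero and their sum is zero, so one of them is positive.
Since $\dim L<\infty$, there is $c>0$ such that
\begin{equation}\label{coercive}
\bar h(a)\geq2c\|a\|^2\qquad\text{for all }a\in L.
\end{equation}
Next, $\langle P_jx_n-P_jz,b_j\rangle\leq0$. By \eqref{difference} this means that
$\langle a_n,b_j\rangle\leq\langle g_{n,j}-\rho_{n,j},b_j\rangle$. Consequently
\begin{equation}\label{normal}
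\sum_j\mu_{n,j}h_j(a_n)\leq C_1(G_n+R_n).
\end{equation}
By \eqref{difference} we also have $u_{n+1}-u_n=\sum_j\mu_{n,j}(\rho_{n,j}-g_{n,j})$.
Hence $\|a_{n+1}-a_n\|^2\leq2\alpha_n(G_n+R_n)$, and
\begin{equation}\label{slow}
|h_j(a_{n+1})-h_j(a_n)|\leq\|b_j\|^2\bigl(2\|a_n\|\,\|a_{n+1}-a_n\|+\|a_{n+1}-a_n\|^2\bigr)
\leq C_2\bigl(\alpha_n\|a_n\|^2+G_n+R_n\bigr).
\end{equation}
Put $Q_n=w_n\cdot h(a_n)$. By \eqref{basic},
$$Q_{n+1}-Q_n=\sum_j\mu_{n,j}h_j(a_n)-\alpha_n\bar h(a_n)-\alpha_nw_n\cdot h(a_n)+w_{n+1}\cdot\bigl(h(a_{n+1})-h(a_n)\bigr).$$
We apply \eqref{normal}, \eqref{coercive} and \eqref{slow}. Since $w_n\to0$, there is $C>0$ such that for large $n$
\begin{equation}\label{second}
Q_{n+1}-Q_n\leq C(G_n+R_n)-c\,\alpha_n\|a_n\|^2.
\end{equation}

Let $V_n=\|u_n\|^2+Q_n/C$. The terms $G_n$ in \eqref{first} and \eqref{second} cancel, and we obtain
$$V_{n+1}-V_n\leq2R_n+2\|a_n\|\sqrt{\alpha_nR_n}-\frac cC\alpha_n\|a_n\|^2\leq\Bigl(2+\frac Cc\Bigr)R_n.$$
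Moreover $|Q_n|=O(\|w_n\|\,\|u_n\|^2)$, so $V_n=(1+o(1))\|u_n\|^2$.
Thus $V_n$ is eventually non-negative and its increments are bounded above by a summable sequence.
It follows that $V_n$ converges. So do $\|u_n\|$ and $\|x_n-z\|$.
\end{proof}

\section{Proof of Proposition \ref{propnec}}

Since (B) fails, we have $k\geq3$. After renumbering the sets we may assume that
$$\ell_n:=w_{n,2}-w_{n,3}\qquad\text{satisfies}\qquad\sum_n\mu_{n,1}\ell_n^2=\infty.$$
Note that $\ell_n\to0$ and $\ell_{n+1}=(1-\alpha_n)\ell_n+\mu_{n,2}-\mu_{n,3}$.
After a dilation we may also assume that $K$ lies in the closed unit ball $B$ of $\R^d$.

Points of $\R^2\times\R^d$ are written as $(x,y,z)$ with $z\in\R^d$. The sets will be
\begin{gather*}
A_1=\{(x,y,z):|x|\leq1,\ \|z\|\leq2,\ f(x,z)\leq y\leq2\},\\
A_2=\{(1,-4)\}\times B,\qquad A_3=\{(-1,-4)\}\times B,\qquad A_i=\{(0,-4)\}\times B\quad(i>3),
\end{gather*}
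where
$$f(x,z)=x^2\Bigl(1+\frac1{100}\|z-\gamma(x)\|^2\Bigr).$$
Here $\gamma:\R\to B$ is a function, to be chosen later, which is $C^2$ on $\R\setminus\{0\}$ and satisfies there
\begin{equation}\label{gamma}
\|x\gamma'(x)\|\leq1,\qquad\|x^2\gamma''(x)\|\leq1.
\end{equation}
The coordinate $x$ of an orbit will be comparable, on average, to $\ell_n$.
Each use of $A_1$ will move $z$ by an amount of order $\mu_{n,1}x^2$ towards a value of $\gamma$.
We first make these two statements precise for an arbitrary $\gamma$.

\begin{lemma}\label{lemproj}
The set $A_1$ is compact and convex. If $|x|\leq1$, $-4\leq y\leq-1$ and $\|z\|\leq2$, then $(x',y',z')=P_{A_1}(x,y,z)$ satisfies
$$\frac{|x|}{19}\leq|x'|\leq\frac{|x|}2,\qquad z'=(1-\theta)z+\theta\gamma(x')\quad\text{for some }\theta\text{ with }\frac{x'^2}{100}\leq\theta\leq x'^2.$$
\end{lemma}

\begin{proof}
Let $\|z\|\leq2$ and $q=\|z-\gamma(x)\|^2$, so that $q\leq9$. For $x\neq0$ we have
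\begin{equation}\label{gradf}
\frac1x\frac{\partial f}{\partial x}=2+\frac1{50}\bigl(q-\langle z-\gamma,x\gamma'\rangle\bigr)\in[1,3],\qquad
\nabla_zf=\frac{x^2}{50}(z-\gamma).
\end{equation}
Hence $f$ is $C^1$, with zero gradient where $x=0$.
For $x\neq0$, the second derivative of $x^2q$ in a direction $(\xi,\zeta)$ equals
$$2q\xi^2+8\xi\langle z-\gamma,\eta\rangle+2\|\eta\|^2-2\langle z-\gamma,x^2\gamma''\rangle\xi^2,\qquad\text{where }\eta=x(\zeta-\xi\gamma').$$
The two middle terms add up to at least $-8q\xi^2$, so the whole expression is at least $-(6q+6)\xi^2\geq-60\xi^2$.
Thus the second derivative of $f$ in this direction is at least $(2-\frac35)\xi^2\geq0$.
A segment in $\R\times2B$ either lies in $\{x=0\}$, where $f=0$, or meets this set at most once.
Since $f$ is $C^1$, it is convex on $\R\times2B$. Also $0\leq f<2$ for $|x|\leq1$. This proves the first assertion.

As $y<0\leq f$, we have $y'=f(x',z')$, and $t:=y'-y\in[1,6]$.
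The pair $(x',z')$ minimises $(u-x)^2+\|v-z\|^2+(f(u,v)-y)^2$ over $(u,v)\in[-1,1]\times2B$. Therefore
$$x-x'=t\frac{\partial f}{\partial x}(x',z')+\nu_1x',\qquad z-z'=\sigma\bigl(z'-\gamma(x')\bigr)+\nu_2z',\qquad\sigma=\frac{tx'^2}{50}.$$
Here $\nu_1,\nu_2\geq0$, and $\nu_1=0$ unless $|x'|=1$, and $\nu_2=0$ unless $\|z'\|=2$.
By \eqref{gradf} the first equation gives $|x|\geq2|x'|$. So $\nu_1=0$, and then $|x|\leq19|x'|$.
If $\|z'\|=2$, then the second equation gives $0\geq\langle z-z',z'\rangle\geq4\nu_2$. So $\nu_2=0$ in every case.
The formula for $z'$ follows with $\theta=\sigma/(1+\sigma)$.
\end{proof}

Define numbers $\rho_n>0$ and $\kappa_n$, which depend only on the schedule, by
$$\rho_0=1,\qquad\rho_{n+1}=\Bigl(1-\frac{\alpha_n}2\Bigr)\rho_n+\frac{\alpha_n}2|\ell_n|,\qquad\kappa_n=\sqrt{\rho_n+|\ell_n|}.$$
By (A), $\rho_n\to0$ and $\kappa_n\to0$.

\begin{lemma}\label{lemorbit}
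Let $\gamma$ satisfy \eqref{gamma}, let $(x_n,y_n,z_n)$ be an orbit, and let $x_n'$ be the first coordinate of $P_{A_1}(x_n,y_n,z_n)$.
There are $n_0$ and numbers $\tau_n$ with $0\leq\tau_n\leq x_n'^2$ such that:
\begin{enumerate}
\item[(i)] $|x_n'|\leq|x_n|\leq\min\{1,\kappa_n\}$, $-4\leq y_n\leq-1$ and $\|z_n\|\leq2$ for $n\geq n_0$;
\item[(ii)] $\dist(z_{n+1},G)\leq(1-\tau_n)\dist(z_n,G)+\tau_n\dist(\gamma(x_n'),G)$
for $n\geq n_0$ and every non-empty, closed and convex set $G\subset B$;
\item[(iii)] $\sum_{N\leq n<M}\mu_{n,1}\ell_n^2\leq8+10^5\sum_{N\leq n<M}\tau_n$ for $M>N\geq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_n=\prod_{m<n}(1-\alpha_m)$. By induction and the convexity of the sets,
$$(x_n,y_n,z_n)\in\pi_n(x_0,y_0,z_0)+\sum_i\Bigl(w_{n,i}+\frac{1-\pi_n}k\Bigr)A_i,$$
with non-negative coefficients. By (A), the distance from the orbit to $\frac1k(A_1+\dots+A_k)$ tends to zero.
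On this set $|x|\leq\frac1k$, $-4+\frac4k\leq y\leq-4+\frac6k$ and $\|z\|\leq1+\frac1k$.
Hence Lemma \ref{lemproj} applies to all the terms of the orbit from some index $n_1$ on.
Let $\theta_n$ be the number given by that lemma, and put $\tau_n=\mu_{n,1}\theta_n$ (and $\tau_n=0$ for $n<n_1$).

The difference $\delta_n=x_n-\ell_n$ satisfies
\begin{equation}\label{delta}
\delta_{n+1}=(1-\alpha_n)\delta_n+\mu_{n,1}x_n'.
\end{equation}
For $n\geq n_1$ we have $|x_n'|\leq\frac12(|\delta_n|+|\ell_n|)$, so
$|\delta_{n+1}|\leq(1-\frac{\alpha_n}2)|\delta_n|+\frac{\alpha_n}2|\ell_n|$.
By induction, $|\delta_n|\leq C\rho_n$ with $C=\max\{1,|\delta_{n_1}|/\rho_{n_1}\}$.
Thus $|x_n|\leq C\kappa_n^2\leq\kappa_n$ for large $n$, which gives (i).

For $n\geq n_1$ we have
$$z_{n+1}=(1-\alpha_n+\mu_{n,1}-\tau_n)z_n+(\alpha_n-\mu_{n,1})P_Bz_n+\tau_n\gamma(x_n').$$
This is a convex combination. The function $\dist(\cdot,G)$ is convex, and $\dist(P_Bz_n,G)\leq\dist(z_n,G)$. So (ii) holds.

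Finally, let all sums run over $N\leq n<M$. Since $|\delta_N|\leq2$ and $\mu_{n,1}\leq\alpha_n$,
formulas \eqref{delta} and \eqref{average} give $\sum\alpha_n\delta_n^2\leq4+\sum\mu_{n,1}x_n'^2$. Hence
$$\sum\mu_{n,1}\ell_n^2\leq2\sum\mu_{n,1}x_n^2+2\sum\alpha_n\delta_n^2\leq8+(2\cdot19^2+2)\sum\mu_{n,1}x_n'^2.$$
As $\mu_{n,1}x_n'^2\leq100\tau_n$, we get (iii).
\end{proof}

We now choose $\gamma$. Since $K$ is compact and connected, for every $\epsilon>0$ there is a closed finite chain in $K$,
with steps shorter than $\epsilon$, which starts at a prescribed point and passes within $\epsilon$ of every point of $K$.
Concatenating such chains we get points $p_0,p_1,\dots\in K$ with $\|p_{r+1}-p_r\|\to0$ whose set of cluster points is $K$.

Fix $\Gamma>1$ and a smooth function $\chi:(0,\infty)\to[0,1]$ such that
$$\chi=0\text{ on }(0,1/\Gamma],\qquad\chi=1\text{ on }[1,\infty),\qquad|s\chi'(s)|\leq\tfrac12,\qquad|s^2\chi''(s)|\leq\tfrac12.$$
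For large $\Gamma$ one can take a fixed smooth step function of $\log s/\log\Gamma$.
Put $\epsilon_1=1$ and $M_0=0$. Given $\epsilon_r$ and $M_{r-1}$, choose integers $M_r>N_r>M_{r-1}$ such that
\begin{equation}\label{windows}
\sup_{n\geq N_r}\kappa_n\leq\frac{\epsilon_r}\Gamma\qquad\text{and}\qquad\sum_{N_r\leq n<M_r}\mu_{n,1}\ell_n^2\geq r.
\end{equation}
Then choose $\epsilon_{r+1}\in(0,\epsilon_r/\Gamma)$ with $\epsilon_{r+1}^2M_r\leq1/r$. Define
$$\gamma(x)=p_r+\chi(|x|/\epsilon_r)(p_{r-1}-p_r)\qquad\text{for }\epsilon_{r+1}<|x|\leq\epsilon_r,\quad r\geq1,$$
and $\gamma(x)=p_0$ for $|x|>1$ and for $x=0$. This function takes values in $B$, is smooth on $\R\setminus\{0\}$ and satisfies \eqref{gamma}.

Consider any orbit, and let $r$ be so large that $N_r\geq n_0$.
For $n\geq N_r$ we have $|x_n'|\leq\epsilon_r/\Gamma$ by Lemma \ref{lemorbit}(i).
So for $N_r\leq n<M_r$ either $\gamma(x_n')=p_r$ or $|x_n'|\leq\epsilon_{r+1}$.
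The numbers $\tau_n$ of the steps of the second kind add up to at most $\epsilon_{r+1}^2M_r\leq1/r$.
Applying Lemma \ref{lemorbit}(ii) with $G=\{p_r\}$, and then Lemma \ref{lemorbit}(iii), we obtain
$$\|z_{M_r}-p_r\|\leq3\exp\Bigl(-\sum_{N_r\leq n<M_r}\tau_n\Bigr)+\frac2r\leq3\exp\Bigl(-\frac{r-8}{10^5}\Bigr)+\frac2r\longrightarrow0.$$
Similarly, for $M_r\leq n<M_{r+1}$ either $\gamma(x_n')$ lies on the segment $G_r=[p_r,p_{r+1}]$ or $|x_n'|\leq\epsilon_{r+2}$.
The numbers $\tau_n$ of the latter steps add up to at most $1/(r+1)$. Hence
$$\dist(z_n,G_r)\leq\|z_{M_r}-p_r\|+\frac2r\qquad\text{for }M_r\leq n\leq M_{r+1}.$$
The lengths of the segments $G_r$ tend to zero. Therefore $(z_n)$ has the same cluster points as $(p_r)$, and they form the set $K$.

Since $x_n\to0$, every cluster point of the orbit has the form $(0,y,z)$ with $y\in[-4,-1]$ and $z\in K$.
By Lemma \ref{lembounded} it is a least squares solution, so it equals the mean of its projections onto $A_1,\dots,A_k$.
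Its projection onto $A_1$ is $(0,0,z)$, whence $y=-4+\frac4k$.
Proposition \ref{propnec} follows with $p=(0,-4+\frac4k)$.

\section{Proof of Proposition \ref{propseq}}

(a) Condition (B) is immediate. We have $\|w_{n+1}-w_n\|\leq2\alpha_n$, hence
$\|w_n\|^3-\|w_{n+1}\|^3\leq6\alpha_n\|w_n\|^2$.
Since $\sum\alpha_n=\infty$, we also have $\liminf\|w_n\|=0$. It follows that
$$\|w_n\|^3\leq6\sum_{m\geq n}\alpha_m\|w_m\|^2\longrightarrow0.$$

(b) Let $W(w)=\sum_iw_i^3$. If $r\in\R^k$ has $r_j=0$ and $\sum_ir_i=0$, then
\begin{equation}\label{cubic}
W(sv_j+r)=\omega s^3-\frac{3s}k\|r\|^2+W(r),\qquad\text{where }\omega=\frac{(k-1)(k-2)}{k^2}.
\end{equation}
The assumption $k\geq3$ gives $\omega>0$.
Fix $n$, put $j=i_n$, and write $w_n=sv_j+r$ as in \eqref{split}. Then
$$w_{n+1}=(1-\alpha_n)w_n+\alpha_nv_j=s'v_j+(1-\alpha_n)r,\qquad s'=s+\alpha_n(1-s).$$
For large $n$ we have $|s|\leq\frac12$, so $\frac12\alpha_n\leq s'-s\leq2\alpha_n$.
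The number $s^2+ss'+s'^2$ is at least $\frac34s^2$ and at least $\frac14(s'-s)^2$. Therefore
$$s'^3-s^3\geq c(\alpha_ns^2+\alpha_n^3)$$
with an absolute constant $c>0$.
The last two terms of \eqref{cubic} change by $O(\alpha_n\|r\|^2)$ when $w_n$ is replaced by $w_{n+1}$.
Since $\|w_n\|^2\leq s^2+\|r\|^2$, we obtain for large $n$
$$c\,\omega\bigl(\alpha_n\|w_n\|^2+\alpha_n^3\bigr)\leq W(w_{n+1})-W(w_n)+C\alpha_n\|r_{n,i_n}\|^2.$$
The sequence $W(w_n)$ is bounded, and the last term is summable by \eqref{Bprime}. Summing over $n$ proves (b).

(c) The vectors $v_{i_n}$ add up to zero over every sweep. There are vectors $D_n\in\R^k$ with
\begin{equation}\label{primitive}
D_{n+1}-D_n=\alpha_nv_{i_n},\qquad\|D_n\|\leq C\alpha_n.
\end{equation}
Indeed, if $\alpha_n$ is constant on each sweep, take $D_n=\sum_{m<n}\alpha_mv_{i_m}$.
If $\alpha_n$ decreases to $0$, take $D_n=-\sum_{m\geq n}\alpha_mv_{i_m}$ and use Abel summation.
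The difference $\delta_n=w_n-D_n$ satisfies $\delta_{n+1}=(1-\alpha_n)\delta_n-\alpha_nD_n$.
Hence $\delta_n\to0$ and $w_n\to0$, which gives (A).
If $\sum\alpha_n^3<\infty$, then $\sum\alpha_n\|D_n\|^2<\infty$, and \eqref{average} gives $\sum\alpha_n\|\delta_n\|^2<\infty$.
Thus $\sum\alpha_n\|w_n\|^2<\infty$, and (B) follows from (a).

\section{Proofs of Corollaries \ref{corrandom} and \ref{corgradient}}

\begin{proof}[Proof of Corollary \ref{corrandom}]
If $\sum\alpha_n<\infty$, we use the two segments from the proof of Theorem \ref{thmmain}. So let $\sum\alpha_n=\infty$.
Squaring the relation $w_{n+1}=(1-\alpha_n)w_n+\alpha_nv_{i_n}$ and summing, we get
\begin{equation}\label{energy}
\|w_N\|^2+\sum_{n<N}\alpha_n(2-\alpha_n)\|w_n\|^2=\frac{k-1}k\sum_{n<N}\alpha_n^2+Y_N,
\end{equation}
where $Y_N=2\sum_{n<N}\alpha_n(1-\alpha_n)\langle w_n,v_{i_n}\rangle$ is a martingale with bounded increments.

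If $\sum\alpha_n^2<\infty$, taking expectations shows that $\sum\alpha_n\|w_n\|^2<\infty$ almost surely.
Propositions \ref{propseq}(a) and \ref{propsuff} then give the first assertion.

Let $\sum\alpha_n^2=\infty$. The sum of the conditional variances of the increments of $Y_N$ is at most $4\sum\alpha_n\|w_n\|^2$.
So $Y_N$ converges almost surely on the event where this series converges.
By \eqref{energy}, that event has probability zero.

Changing only the indices $i_n$ with $n<N$ changes $w_n$, for $n\geq N$, by $O(\pi_n)$, where $\pi_n=\prod_{N\leq m<n}(1-\alpha_m)$.
We have $\pi_n\to0$ and $\sum_{n\geq N}\alpha_n\pi_n^2\leq1$.
By Kolmogorov's zero-one law, each of the events $\{w_{n,i}-w_{n,l}\to0\}$ has probability $0$ or $1$,
and so does the convergence of each series in (B).
If one of the former events has probability $0$, we use the singletons from the proof of Theorem \ref{thmmain}.
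Otherwise (A) holds almost surely, and by Proposition \ref{propseq}(b) one fixed series in (B) diverges almost surely.
In the proof of Proposition \ref{propnec}, with $K=[-1,1]$, we can then choose non-random $N_r$, $M_r$ and $\epsilon_r$
so that \eqref{windows} holds with probability at least $1-2^{-r}$. This defines non-random sets.
By the Borel--Cantelli lemma, \eqref{windows} almost surely holds for all large $r$, and nothing more was used in that proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgradient}]
Necessity follows from Theorem \ref{thmmain} and Proposition \ref{propseq}(b), applied to the functions $f_i=\frac12\dist(\cdot,A_i)^2$.

For sufficiency, let $z$ minimise $\sum_if_i$. Put $b_i=\nabla f_i(z)$ and $g_n=\nabla f_{i_n}(x_n)-b_{i_n}$.
By the Baillon--Haddad theorem (\cite{BC}), $\langle x_n-z,g_n\rangle\geq\|g_n\|^2$.
Take $D_n$ from \eqref{primitive} and let $u_n=x_n-z+D_n\cdot b$. Since $\bar b=0$, we have $u_{n+1}=u_n-\alpha_ng_n$. Hence
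$$\|u_{n+1}\|^2\leq\|u_n\|^2-\alpha_n\|g_n\|^2+2\alpha_n\|D_n\cdot b\|\,\|g_n\|\leq\|u_n\|^2+\alpha_n\|D_n\cdot b\|^2\leq\|u_n\|^2+C\alpha_n^3.$$
So $\|x_n-z\|$ converges for every minimiser $z$. Condition (A) holds by Proposition \ref{propseq}(c).
Lemma \ref{lembounded} and Opial's lemma complete the proof.
\end{proof}

\end{document}
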